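\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{lema}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ejem}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\BSO}{B\mathrm{SO}}

\title[Homology, tangent bundles and spectra]{HOMOLOGY, TANGENT BUNDLES AND SPECTRA OF CLOSED MANIFOLDS.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{isospectrality, Sunada's method, characteristic classes, spin structures, plus construction.}
\thanks{2020 {\it Mathematics Subject Classification.} Primary 58J53; Secondary 57R15, 57R20, 55P62.}

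\begin{document}

\begin{abstract}
Let $k\ge2$ and $n\ge 2k+2$. Let $X_1,\dots,X_r$ be simply connected finite complexes, each carrying a vector bundle with vanishing rational Pontryagin classes. We prove that there are strongly isospectral closed $n$-manifolds $M_i$, with maps $M_i\to X_i$ that are isomorphisms on integral homology through degree $k$ and pull the given bundles back to the stable tangent bundles, if and only if the $X_i$ have the same Betti numbers through degree $k$. Thus torsion, cup products, Steenrod operations and Stiefel--Whitney classes can all be prescribed at once, independently on each member of an isospectral family. The bound on $n$ is optimal for every $k$.
\end{abstract}

\maketitle

\section*{Introduction}

The spectra of the Laplacians on the $p$-forms of a closed Riemannian manifold determine its dimension and, by Hodge theory, its Betti numbers. A basic problem is to decide what other topological information they contain. One may even allow all natural self-adjoint elliptic differential operators. Two manifolds that have the same spectrum for each of these are called {\em strongly isospectral}.

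This problem has mostly been treated one invariant at a time. Sunada \cite{Su} showed that the fundamental group and the first integral homology group are inaudible. Miatello and Podest\'a \cite{MP}, answering a question of Webb, used flat manifolds to show the same for the existence of spin and pin$^\pm$ structures. Strongly isospectral manifolds with different rational cohomology rings were found by Lauret, Miatello and Rossetti \cite{LMR} among flat manifolds, and by Tenie \cite{Te} among hyperbolic $3$-manifolds. Bartel and Page \cite{BP1,BP2} obtained hyperbolic $3$-dimensional pairs with different $p$-torsion in homology, for every prime $p$.

The purpose of this paper is to prove a general realization theorem. We start with any simply connected finite complexes $X_1,\dots,X_r$ having the same Betti numbers, and any vector bundles $\xi_i$ over them whose Pontryagin classes have finite order. The main result, Theorem \ref{main}, gives strongly isospectral closed $n$-manifolds $M_i$ and maps $f_i:M_i\to X_i$ such that $f_i$ is an isomorphism on $H_j(\,\cdot\,;\Z)$ for $j\le \frac n2-1$ and $TM_i$ is stably isomorphic to $f_i^*\xi_i$. For data of this kind, therefore, {\em equality of the Betti numbers is the only condition imposed by the spectra}. The range of degrees cannot be enlarged (Remark \ref{sharp}). The manifolds $M_i$ come from Sunada's construction and have perfect fundamental groups, which we do not prescribe.

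The proof has two independent ingredients. In Section 2 we show that maps from the members of a Sunada family to a simply connected space with finite total homotopy can be made to descend to a common base, without changing homology in a given range (Theorem \ref{descent}). In Section 3 we show that any commutative algebra structures on one cochain complex occur as the invariants of almost conjugate groups acting on a single algebra (Proposition \ref{algebra}). This solves the problem rationally. In Section 4 we use the descent theorem to remove the remaining torsion and to prescribe the tangent bundles. The last section contains applications to spin structures and other characteristic classes.

Several classical ideas are adapted here. Proposition \ref{KT} follows the pattern of the Kan--Thurston theorem \cite{KT} and of its proof by Maunder \cite{Ma}. Twisting a subgroup by a cocycle that is trivial on cyclic subgroups is a known source of almost conjugate subgroups (see for instance \cite{BGG}). The description of tensor invariants by linear subspaces in Section 3 is standard (see \cite{Kn}), and Lemma \ref{operations} is modelled on the decomposition of matroids into $2$-sums by Cunningham and Edmonds \cite{CE}.

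\section{Preliminaries}

Spaces are CW complexes or simplicial sets, and are freely replaced by homotopy equivalent ones. {\em Finite type} means finitely many cells in each dimension. Homology has integer coefficients unless otherwise indicated. For a map $f$, the relative groups of its mapping cylinder are denoted by $H_j(f)$, $H^j(f)$ and $\pi_j(f)$. We call $f$ {\em homologically $m$-connected} if $H_j(f)=0$ for $j\le m$.

\subsubsection*{Sunada systems}
Two subgroups $H,H'$ of a finite group $G$ are {\em almost conjugate} if they meet each conjugacy class in the same number of elements, or equivalently if $\Q[G/H]\simeq\Q[G/H']$. This property is preserved on enlarging $G$ and on taking preimages under an epimorphism. If $G$ acts freely by isometries on a closed manifold, its quotients by almost conjugate subgroups are strongly isospectral (\cite{Su}; see also \cite{BP1}).

A {\em Sunada system} will consist of a finite group $G$, pairwise almost conjugate subgroups $H_1,\dots,H_r$, and a connected free $G$-complex $Y$ of finite type. Its {\em base} is $B=Y/G$ and its {\em members} are the coverings $B_i=Y/H_i$ of $B$.

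\subsubsection*{Acyclic maps}
A map is {\em acyclic} if its homotopy fibres are acyclic, or equivalently if it is an isomorphism on homology for every local system on the target (see \cite{HH}). Such maps are stable under composition and under pullback to coverings. They are bijective on $\pi_0$ and surjective on $\pi_1$. If $X$ is connected with perfect fundamental group, Quillen's plus construction attaches $2$-cells and $3$-cells to give an acyclic map $X\to X^+$ with $X^+$ simply connected.

We write $S_N$ and $A_N$ for the symmetric and alternating groups. By \cite{BaP}, the plus construction $BS_\infty^+$ with respect to $A_\infty$ is a component of $\Omega^\infty S^\infty$, and its addition corresponds to the block sum of permutations. In particular its homotopy groups are finite. Its universal cover is $BA_\infty^+$.

\subsubsection*{Spaces with finite homotopy}
A space is {\em $m$-truncated} if its homotopy groups vanish above degree $m$. It is {\em $\pi$-finite} if it is $m$-truncated for some $m$ and all its homotopy sets and groups are finite. By a theorem of Ellis \cite{El}, a connected $\pi$-finite space is the classifying space of a simplicial group that is finite in each degree.

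The fundamental group $\G$ of a finite connected graph of finite groups is finitely generated and virtually free (\cite{Se2}, II.2.6). Such groups are {\em good} (\cite{Se1}, I.2.6). This means that, for every finite $\G$-module $\Lambda$ and every $j$,
\begin{equation}\label{good}
\varinjlim_N H^j(\G/N;\Lambda)\simeq H^j(\G;\Lambda),
\end{equation}
where $N$ runs over the normal subgroups of finite index acting trivially on $\Lambda$.

\subsubsection*{Thickenings}
Let $L$ be a finite connected complex of dimension at most $k+1$, with $k\ge 2$, and let $\eta$ be a stable vector bundle over $L$. For $n\ge 2k+2$ there is a compact $(n+1)$-manifold $N\simeq L$, built from handles of index at most $k+1$, whose stable tangent bundle is $\eta$ (see \cite{Wa}). The dual handles have index at least $n-k\ge k+2$. Hence $M=\partial N$ is a closed connected $n$-manifold with a $(k+1)$-connected map $M\to L$ that pulls $\eta$ back to its stable tangent bundle.

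\section{Descent to the base of a Sunada system.}

The aim of this section is to show that $\pi$-finite data on the members of a Sunada system may be assumed to come from the base. We first make the data depend only on a finite group, and then make them trivial on its cyclic subgroups.

\begin{lema}\label{profinite}
Let $Z$ be a $\pi$-finite space.

{\rm (i)} If $\G$ is finitely generated and virtually free, every map $B\G\to Z$ factors up to homotopy through the classifying space of a finite quotient of $\G$.

{\rm (ii)} Let $Z$ be simply connected, let $C$ be a finite cyclic group and let $\theta:BC\to Z$. There is $t$ such that $\theta$ becomes null-homotopic on $BC'$ for every epimorphism $C'\to C$ from a finite cyclic group whose order is divisible by $|C|^t$.
\end{lema}

\begin{proof}
(i) We may take $Z$ connected, and we climb its Postnikov tower $\{Z_j\}$. The map to $Z_1$ factors through a finite quotient. Suppose that the map to $Z_{j-1}$ factors through $B(\G/N)$. The obstruction to lifting it to $Z_j$ lies in $H^{j+1}(\G/N;\pi_jZ)$ and vanishes on $\G$. By (\ref{good}) it vanishes once $N$ is made smaller. On $B\G$, a lift so obtained differs from the given one by a class in $H^j(\G;\pi_jZ)$. Making $N$ smaller again, this class comes from $\G/N$ and can be used to correct the lift.

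(ii) Put $C_t=\Z/|C|^t$, with $C_1=C$. The profinite group $\varprojlim C_t$ has cohomological dimension at most one. So $\varinjlim H^j(C_t;\Lambda)=0$ for $j\ge2$ and every finite abelian group $\Lambda$. The finitely many successive obstructions to a null-homotopy lie in such degrees, hence $\theta$ becomes null-homotopic on some $BC_t$. If $|C|^t$ divides $|C'|$, then $C'\to C$ factors through $C_t$.
\end{proof}

\begin{lema}\label{cone}
Let $\Sigma$ be a finite complex, $K$ a finite group and $\Sigma\to BK$ a map. Then $K$ embeds in a finite group $K'$ such that $\Sigma\to BK'$ factors up to homotopy through a finite acyclic complex.
\end{lema}

\begin{proof}
Embed $K$ in an alternating group. The group $[\Sigma,BS_\infty^+]$ is finite. Replacing the embedding by a block sum of copies of it, we may thus assume that $\Sigma\to BS_\infty^+$ is null-homotopic. The same then holds in the cover $BA_\infty^+$ and, by compactness, in $BA_N^+$ for some $N\ge5$. So $\Sigma\to BA_N$ lifts to the homotopy fibre $F$ of $BA_N\to BA_N^+$.

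The space $F$ is acyclic. Its homotopy groups are finite, so it has finite type. The image of $\Sigma$ lies in a skeleton $F^{(d)}$ with $d\ge2$. The only nonzero reduced homology group of $F^{(d)}$ is $H_d$, which is free and consists of spherical classes, being generated by the boundaries of the $(d+1)$-cells of $F$. Attaching $(d+1)$-cells along a basis gives a finite acyclic complex. The map to $BA_N$ extends over it because $d\ge2$. We take $K'=A_N$.
\end{proof}

\begin{prop}\label{KT}
Let $\theta:B\to Z$ be a map from a finite complex to a $\pi$-finite space. There are a finite complex $E$ and an acyclic map $q:E\to B$ such that $\theta q$ factors up to homotopy through a $1$-truncated $\pi$-finite space.
\end{prop}

\begin{proof}
Let $Z$ be $m$-truncated. We use induction on $m$, for all $B$ at once. The case $m\le1$ is trivial, so let $m\ge2$ and take $B$ to be a simplicial complex. We construct $q$ one simplex at a time, so that the preimage of every closed simplex is an acyclic subcomplex. By Mayer--Vietoris, such a map is acyclic.

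Suppose that $q_0:E_0\to B_0$ has been constructed over a subcomplex $B_0$, together with a homotopy from $\theta q_0$ to a composite
$$E_0\overset{a}{\longrightarrow}T_1\overset{b}{\longrightarrow}Z,$$
where $T_1$ is $1$-truncated and $\pi$-finite. To add a vertex, we add a point to $E_0$ and to $T_1$. Let $\sigma$ be a new simplex of positive dimension, with barycentre $x$ and $\partial\sigma\subset B_0$, and put $\Sigma=q_0^{-1}(\partial\sigma)$.

The given homotopy and the radial contraction of $\sigma$ define a lift of $a|_\Sigma$ to the homotopy fibre $F$ of $b$ over $\theta(x)$. This fibre is $\pi$-finite and $(m-1)$-truncated. By induction there is an acyclic map $\Sigma'\to\Sigma$ from a finite complex such that $\Sigma'\to F$ is homotopic to a composite $\Sigma'\to T_0\to F$, with $T_0$ also $1$-truncated and $\pi$-finite.

Let $K$ be the product of the fundamental groups of the components of $T_0$. There is a map $T_0\to BK$ which is injective on each of them. Apply Lemma \ref{cone} to $\Sigma'\to T_0\to BK$, and call $A$ the finite acyclic complex obtained. We get a homotopy commutative diagram
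$$\begin{CD}
E_0\times A @<<< \Sigma' @>>> A\\
@VVV @VVV @VVV\\
T_1\times BK' @<<< T_0 @>>> BK'.
\end{CD}$$
Let $E$ and $T$ be the double mapping cylinders of its two rows.

Define $q:E\to B_0\cup\sigma$ to be $q_0$ on $E_0\times A$, the constant $x$ on the right-hand copy of $A$, and the radial contraction on the cylinder. The preimage of each old simplex has been multiplied by $A$, so it is still acyclic. The preimage of $\sigma$ is the double mapping cylinder of $\Sigma\times A\leftarrow\Sigma'\to A$. It is acyclic, since the left arrow is a homology isomorphism.

Define $T\to Z$ to be $b$ on $T_1\times BK'$, the constant $\theta(x)$ on the right-hand copy of $BK'$, and the null-homotopy given by $T_0\to F$ on the cylinder. Fill the $T_1$-component of the left square with the homotopy chosen in $F$. Then the composite $E\to T\to Z$ is homotopic to $\theta q$. Both maps in the lower row are injective on fundamental groups, so each component of $T$ is the classifying space of the fundamental group of a finite graph of finite groups. Lemma \ref{profinite}(i) completes the step.
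\end{proof}

If $B$ is connected, the factorization may be written $E\to BK\to Z$ with $K$ a finite quotient of $\pi_1E$.

\begin{prop}\label{local}
Let $(G,H_i,Y)$ be a Sunada system with finite base $B$, and let $\theta_i:B_i\to Z$ be maps to a simply connected $\pi$-finite space. There are an acyclic map $E\to B$ from a finite complex and a factorization $\pi_1E\twoheadrightarrow G'\twoheadrightarrow G$, with $G'$ finite, having the following property. If $Y'\to E$ is the $G'$-covering, then $\theta_i$ becomes null-homotopic on $Y'/C$ for every cyclic subgroup $C$ of the preimage of $H_i$ in $G'$.
\end{prop}

\begin{proof}
The formula $y\mapsto(gH_i\mapsto\theta_i(g^{-1}y))_i$ defines a $G$-map $Y\to\prod_iZ^{G/H_i}$. It induces a map over $BG$ from $B$ to the $\pi$-finite space $EG\times_G\prod_iZ^{G/H_i}$. Proposition \ref{KT} gives an acyclic map $E_0\to B$ and a factorization through $BK_0$, where $\pi_1E_0\twoheadrightarrow K_0\twoheadrightarrow G$. Let $K_{0,i}\subset K_0$ be the preimage of $H_i$. Evaluating at the coset $H_i$, we see that the pullback of $\theta_i$ to the corresponding covering of $E_0$ factors through $BK_{0,i}$.

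Next we increase the orders of the elements of $K_0$. Suppose given a finite connected complex $E_t$ and a finite quotient $K_t$ of $\pi_1E_t$. For each prime $p$ dividing $|K_t|$, let $c(p)$ be the mod $p$ Chern class of index $(p-1)|K_t|/p$ of the regular representation of $K_t$. On a subgroup of order $p$, the total mod $p$ Chern class of this representation is $(1-z^{p-1})^{|K_t|/p}$, where $z$ generates $H^2(\Z/p;\Z/p)$. Thus no power of $c(p)$ vanishes on such a subgroup.

For large $l$, all the classes $c(p)^l$ vanish on $E_t$ for reasons of dimension. So $E_t\to BK_t$ lifts to the homotopy fibre of the map from $BK_t$ to a product of Eilenberg--MacLane spaces defined by these classes. That fibre is $\pi$-finite. Proposition \ref{KT} gives an acyclic map $E_{t+1}\to E_t$ and epimorphisms $\pi_1E_{t+1}\to K_{t+1}\to K_t$, with $K_{t+1}$ finite, such that every $c(p)^l$ vanishes on $K_{t+1}$. It follows that
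\begin{equation}\label{orders}
\text{every element of prime order in $K_{t+1}$ maps to $1$ in $K_t$.}
\end{equation}

Let $C\subset K_t$ be cyclic with image $C_0\subset K_{0,i}$. By (\ref{orders}), $p^t$ divides $|C|$ for every prime $p$ dividing $|C_0|$. There are only finitely many pairs $(i,C_0)$. Hence, by Lemma \ref{profinite}(ii), all the composites $BC\to BK_{0,i}\to Z$ are null-homotopic if $t$ is large. We take $E=E_t$ and $G'=K_t$.
\end{proof}

We can now prove the descent theorem.

\begin{teo}\label{descent}
Let $\theta_i:B_i\to Z$ be maps from the members of a Sunada system to a simply connected $\pi$-finite space, and let $m\ge2$. There are a Sunada system with base $B'$ and members $B_i'$, homologically $m$-connected maps $q_i:B_i'\to B_i$, and a single map $\theta:B'\to Z$ whose pullback to $B_i'$ is homotopic to $\theta_iq_i$ for every $i$.
\end{teo}

\begin{proof}
Replace $B$ by its $m$-skeleton and apply Proposition \ref{local}. We may then assume that $Y$ is a finite simplicial set and that $\theta_i$ is null-homotopic on $Y/C$ for every cyclic $C\subset H_i$, including $C=1$.

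Write $Z\simeq B\cP$, where $\cP$ is a simplicial group that is finite in each degree. Let $Q$ be the group of those automorphisms of the principal $\cP$-bundle $Y\times\cP$ that cover an element of $G$. Then
$$Q=D\rtimes G,\qquad D=\Hom(Y,\cP),$$
where $G$ acts on the first factor only. The group $D$ of simplicial maps is finite, and hence so is $Q$.

The principal bundle over $Y/H_i$ classified by $\theta_i$ becomes trivial on $Y$. It is therefore of the form $(Y\times\cP)/\tilde H_i$, for a subgroup $\tilde H_i\subset Q$ that projects isomorphically onto $H_i$. Let $\tilde h\in\tilde H_i$ lie over $h$. The bundle $(Y\times\cP)/\langle\tilde h\rangle$ over $Y/\langle h\rangle$ is trivial. A trivialization lifts to an element $\delta\in D$ with $\tilde h=\delta h\delta^{-1}$. So $\tilde H_i$ is almost conjugate to $H_i$ in $Q$, and the $\tilde H_i$ are pairwise almost conjugate.

Let $Q$ act on $Y$ through $G$, and consider the Sunada system $(Q,\tilde H_i,Y\times EQ)$. Since $\tilde H_i$ acts freely on $Y$, the projection $(Y\times EQ)/\tilde H_i\to Y/H_i$ is a homotopy equivalence. The classifying map $\theta$ of the principal bundle
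$$(Y\times\cP\times EQ)/Q\longrightarrow (Y\times EQ)/Q$$
has the required pullbacks.
\end{proof}

\begin{rem}
The theorem is false for $Z=B(\Z/2)$. Indeed, a homomorphism $\pi_1B\to\Z/2$ that vanishes on one member factors through $G$, and then vanishes on every member. This is why Sunada's method preserves orientability although it need not preserve the existence of a spin structure.
\end{rem}

\section{Rational homotopy types in a Sunada system.}

In this section we prescribe the rational homotopy types of the members. We index them by $\vep=(\vep_1,\dots,\vep_s)\in\{1,2\}^s$. An {\em algebra} will be a commutative differential graded algebra over $\Q$, and permutations of graded factors carry the usual signs.

Let $U$ be a finite dimensional rational cochain complex concentrated in degrees $2,\dots,d$. Suppose that for each $\vep$ we are given a chain map
$$\mu_\vep:U\otimes U\to U$$
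which is an associative and graded commutative product. No relation is assumed between the different products. We shall organize their composites by means of binary codes.

A {\em code} on a nonempty finite set $I$ is a subspace $C\subset\F_2^{\hat I}$, where $\hat I=\{0\}\sqcup I$. It is {\em connected} if it is not a direct sum of subspaces supported on two complementary nonempty subsets of $\hat I$. In that case no coordinate vanishes identically on $C$, and $C$ contains no unit vector $e_a$. If $|I|=1$, the only connected code is $\{00,11\}$. For $|I|=2$ we will use the connected codes
$$P_1=\{x:x_0=x_1=x_2\},\qquad P_2=\{x:x_0+x_1+x_2=0\}.$$

Let $C,C'$ be connected codes on $I,I'$ and let $*\in I$. Their {\em $2$-sum} $C\circ C'$ is the code on $(I\smallsetminus\{*\})\sqcup I'$ obtained from the pairs $(x,y)\in C\times C'$ with $x_*=y_0$ by deleting these two coordinates.

The $2$-sum is again connected. Indeed, suppose that it splits along a partition $S\sqcup S^c$. Each pair $(x,y)$ then has a component $(x^S,y^S)$ supported on $S$. Since there are no unit vectors, $x^S$ depends only on $x$, and $y^S$ only on $y$. We have $x^S_*=y^S_0$ whenever $x_*=y_0$, so both equal $\lambda x_*$ for a constant $\lambda\in\F_2$. Adjoin the deleted coordinates to $S$ if $\lambda=1$, and to $S^c$ otherwise. This splits $C$ and $C'$, at least one of them nontrivially, a contradiction.

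From now on we work with $s$-tuples $C=(C^1,\dots,C^s)$ of connected codes on the same set, which we call simply {\em tuples}. Their $2$-sums are formed componentwise. We put $P_\vep=(P_{\vep_1},\dots,P_{\vep_s})$.

\begin{lema}\label{operations}
There are chain maps $\mu_C:U^{\otimes I}\to U$, defined for all tuples $C$ and compatible with bijections of the sets $I$, such that $\mu_C=\mathrm{id}$ if $|I|=1$, $\mu_{P_\vep}=\mu_\vep$, and
\begin{equation}\label{composition}
\mu_{C\circ C'}=\mu_C\,(1\otimes\mu_{C'}),
\end{equation}
where $\mu_{C'}$ is inserted in the place $*$.
\end{lema}

\begin{proof}
Say that a pair $\{a,b\}\subset I$ has {\em type $1$} in a connected code if $x_a=x_b$ on the code, and {\em type $2$} if the code contains $e_a+e_b$. It cannot have both types, for then it would split off. We {\em reduce} such a pair by merging its two coordinates into one, equal to $x_a$ in type $1$ and to $x_a+x_b$ in type $2$. The original code is the $2$-sum of the reduced code with $P_1$ or $P_2$, so the reduced code is connected. A pair is {\em reducible, of type $\vep$}, in a tuple $C$ if it has type $\vep_t$ in $C^t$ for every $t$.

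We define $\mu_C$ by induction on $|I|\ge2$. If $C$ has no reducible pair, put $\mu_C=0$. If $\{a,b\}$ is reducible of type $\vep$, with reduction $\bar C$, apply $\mu_\vep$ in the places $a,b$ and then apply $\mu_{\bar C}$.

This does not depend on the pair. Two disjoint reducible pairs can be reduced in either order. Two reducible pairs $\{a,b\}$ and $\{b,c\}$ have the same type $\vep$, because the identity $x_a=x_b$ excludes the vector $e_b+e_c$. After reducing either of them, the merged coordinate and the third one again form a pair of type $\vep$, and the second reduction gives the same tuple in both cases. The two values of $\mu_C$ agree since $\mu_\vep$ is associative and commutative.

We prove (\ref{composition}) by induction on $|I|+|I'|$. It is clear if either set has one element. As the deleted coordinates take both values and there are no unit vectors, a pair in $I'$ has a given type in $C\circ C'$ exactly when it has that type in $C'$. The same holds for pairs in $I\smallsetminus\{*\}$ and $C$. If $C'$ has a reducible pair, we reduce it on both sides and use induction.

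Suppose that $C'$ has none, so that $\mu_{C'}=0$. We must show that $\mu_{C\circ C'}=0$. By induction, it suffices to check that every reduction of $C\circ C'$ has the form $\bar C\circ C'$. This is clear for a pair in $I\smallsetminus\{*\}$. There remain the pairs $\{a,b\}$ with $a\in I'$ and $b\in I\smallsetminus\{*\}$, which we examine in each component. In type $1$ we have $y_a=x_b$ whenever $y_0=x_*$. This forces $x_b=x_*$ on $C$ and $y_a=y_0$ on $C'$. In type $2$, the absence of unit vectors forces $e_b+e_*\in C$ and $e_0+e_a\in C'$. In both cases $\{b,*\}$ has the same type in $C$. If $\bar C$ is the corresponding reduction, the reduction of $C\circ C'$ is $\bar C\circ C'$, the merged coordinate being labelled $a$.
\end{proof}

We now describe the groups. Let $W=\F_2^{\,l}$ with $l=d+2$, and let $G_0=\mathrm{GL}(W)$. Let $H_{(1)}$ be the stabilizer of a nonzero vector $w_1\in W$, and $H_{(2)}$ that of a nontrivial character $\chi_1:W\to\{\pm1\}$. Both groups are isomorphic to $\F_2^{\,l-1}\rtimes\mathrm{GL}_{l-1}(\F_2)$, hence are perfect. They are almost conjugate, since a linear map and its transpose have fixed spaces of the same dimension.

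Let $\Q^W$ be the space of rational functions on the set $W$, with basis $\{\delta_w\}$, and put
$$V_0=\Big\{f\in\Q^W: f(0)=0,\ \sum_wf(w)=0\Big\}.$$
The orthogonal complement of $V_0$ consists of the $G_0$-invariant functions. Let $\varpi$ be the orthogonal projection onto $V_0$. Since $G_0$ is doubly transitive on $W\smallsetminus\{0\}$, the module $V_0$ is absolutely irreducible and $\Q[G_0/H_{(i)}]\simeq\Q\oplus V_0$. The lines in $V_0$ fixed by $H_{(1)}$ and $H_{(2)}$ are spanned by $v_1=\varpi\delta_{w_1}$ and $v_2=\varpi\chi_1$, respectively. We set
$$G=G_0^{\,s},\qquad H_\vep=\prod_tH_{(\vep_t)},\qquad V=V_0^{\boxtimes s},\qquad v_\vep=v_{\vep_1}\otimes\dots\otimes v_{\vep_s}.$$

A code $C$ on $I$ determines a $G_0$-map
$$\Phi_C:V_0\to V_0^{\otimes I},\qquad \Phi_Cf=\sum_{w\in C\otimes W}f(w_0)\bigotimes_{a\in I}\varpi\delta_{w_a},$$
where $C\otimes W\subset W^{\hat I}$. For a tuple we take the tensor product of these maps, which lies in
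$$\Hom_G(V,V^{\otimes I})=\Hom_{G_0}(V_0,V_0^{\otimes I})^{\otimes s}.$$
Call a $G_0$-map $V_0\to V_0^{\otimes I}$ {\em decomposable} if it is a sum of maps $\tau\otimes\Phi$, where $\emptyset\ne J\subsetneq I$, $\tau\in V_0^{\otimes J}$ is invariant and $\Phi:V_0\to V_0^{\otimes(I\smallsetminus J)}$ is equivariant. Call a $G$-map {\em negligible} if it is a sum of tensor products each having a decomposable factor. Clearly $(1\otimes\Phi')\Phi$ is negligible if $\Phi$ or $\Phi'$ is.

\begin{lema}\label{invariants}
If $|I|<l$, the maps $\Phi_C$, with $C$ a tuple on $I$, form a basis of $\Hom_G(V,V^{\otimes I})$ modulo negligible maps. Moreover, $\Phi_{C\circ C'}-(1\otimes\Phi_{C'})\Phi_C$ is negligible.
\end{lema}

\begin{proof}
We may assume that $s=1$. By self-duality, we view the maps as invariant tensors indexed by $\hat I$. The $G_0$-orbits in $W^{\hat I}=\Hom(W^*,\F_2^{\hat I})$ are classified by the image of the homomorphism, and every subspace occurs. Hence the characteristic functions $t_C$ of the sets $C\otimes W$, for all codes $C$, form a basis of the invariants in $(\Q^W)^{\otimes\hat I}$. Let $\mathcal D$ be the span of the products of two invariant tensors over nontrivial partitions of $\hat I$. Since direct sums of subspaces correspond to such products, $\mathcal D$ is spanned by the $t_C$ with $C$ disconnected.

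Now $1-\varpi$ projects onto invariant functions. So $\varpi^{\otimes\hat I}t\equiv t \pmod{\mathcal D}$ for every invariant $t$. Also, $\varpi^{\otimes\hat I}\mathcal D\subset\mathcal D$ is the space of decomposable maps, and $\Phi_C=\varpi^{\otimes\hat I}t_C$. This gives the first assertion.

The composite $(1\otimes\Phi_{C'})\Phi_C$ is obtained by contracting $t_C$ with $t_{C'}$ through $\varpi$ and then projecting the remaining factors. Replacing the middle $\varpi$ by $1$ changes the result by a decomposable map. Finally, $\sum_wt_C(x,w)\,t_{C'}(w,y)=t_{C\circ C'}(x,y)$, because $C$ contains no unit vector and so at most one $w$ contributes.
\end{proof}

\begin{prop}\label{algebra}
There is a finite dimensional algebra $\cA$ with an action of $G$ such that $\cA^0=\Q$, $\cA^1=0$, and $\cA^{H_\vep}\simeq\Q\oplus(U,\mu_\vep)$ for every $\vep$.
\end{prop}

\begin{proof}
For $1\le j\le d/2$ and $\Phi\in\Hom_G(V,V^{\otimes j})$, define $\mu_\Phi$ linearly in $\Phi$ by $\mu_{\Phi_C}=\mu_C$, and by $\mu_\Phi=0$ for negligible $\Phi$. By the two lemmas, in this range
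\begin{equation}\label{linear}
\mu_{(\Phi\otimes1)\Psi}=\mu_\Psi\,(\mu_\Phi\otimes1).
\end{equation}
Let $\rho:V^{\otimes j}\otimes U^{\otimes j}\to V\otimes U$ be the $G$-map given by
$$\rho(\Phi x\otimes u)=x\otimes\mu_\Phi(u)$$
on the $V$-isotypic component, and by zero on the other components. It is well defined because $V$ is absolutely irreducible. Put $\rho=0$ for $j>d/2$, where all degrees exceed $d$. These are chain maps, invariant under permutations of the $j$ factors. So they define a chain map $\rho:\mathcal S^+\to V\otimes U$ on the augmentation ideal of the free algebra $\mathcal S$ generated by the complex $V\otimes U$. It is the identity on $V\otimes U$. We set
$$\mathcal J=\{\alpha\in\mathcal S^+:\rho(\alpha\beta)=0\text{ for all }\beta\in\mathcal S\},\qquad\cA=\mathcal S/\mathcal J.$$
Then $\mathcal J$ is a $G$-stable differential graded ideal. It contains all elements of degree greater than $d$ and meets $V\otimes U$ trivially.

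For $T\subset\{1,\dots,s\}$, let $V_T$ be the $G$-module which is $V_0$ in the factors belonging to $T$ and trivial in the others. Since $\Q[G/H_\vep]\simeq\bigoplus_TV_T$, these are the only irreducible modules with nonzero $H_\vep$-invariants. We claim that
\begin{equation}\label{claim}
\alpha-\rho(\alpha)\in\mathcal J\qquad\text{for every $V_T$-isotypic }\alpha\in\mathcal S^+.
\end{equation}
We may take $\alpha=\Phi y\otimes u$, with $\Phi:V_T\to V^{\otimes j}$ equivariant, and test against $\beta=y'\otimes u'\in V^{\otimes j'}\otimes U^{\otimes j'}$. For degree reasons we may assume $j+j'\le d/2$. The expression $\rho((\alpha-\rho(\alpha))\beta)$ is a $G$-map of $y\otimes y'\in V_T\otimes V^{\otimes j'}$ with values in $V\otimes U$. So it suffices to evaluate it on the vectors $\Psi x$, where $\Psi:V\to V_T\otimes V^{\otimes j'}$ is equivariant.

If $V_T=V$, the value is
$$x\otimes\big(\mu_{(\Phi\otimes1)\Psi}(u\otimes u')-\mu_\Psi(\mu_\Phi(u)\otimes u')\big),$$
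which is zero by (\ref{linear}). Otherwise $\rho(\alpha)=0$. For $t\notin T$, the $t$-th tensor factor of $\Phi$ is an invariant tensor, so $(\Phi\otimes1)\Psi$ is negligible (or zero, if $j'=0$). The value is again zero, and (\ref{claim}) follows.

By (\ref{claim}), $\cA^{H_\vep}=\Q\oplus(v_\vep\otimes U)$ as a complex. Its product $\mu$ is determined by
$$\rho(v_\vep\otimes v_\vep\otimes u\otimes u')=v_\vep\otimes\mu(u\otimes u').$$
To identify $\mu$, write $f\in V_0$ as $\sum_\chi\hat f(\chi)\chi$. Then
\begin{align*}
f&=\sum_{w\ne0}f(w)\,\varpi\delta_w,&\Phi_{P_1}f&=\sum_{w\ne0}f(w)\,\varpi\delta_w\otimes\varpi\delta_w,\\
f&=\sum_{\chi\ne1}\hat f(\chi)\,\varpi\chi,&\Phi_{P_2}f&=\sum_{\chi\ne1}\hat f(\chi)\,\varpi\chi\otimes\varpi\chi.
\end{align*}
Taking tensor products, every $x\in V$ can be written as $\sum_gc_g\,gv_\vep$ in such a way that $\Phi_{P_\vep}x=\sum_gc_g\,gv_\vep\otimes gv_\vep$. Since $\rho$ is equivariant,
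$$x\otimes\mu_\vep(u\otimes u')=\rho(\Phi_{P_\vep}x\otimes u\otimes u')=x\otimes\mu(u\otimes u').$$
Thus $\mu=\mu_\vep$.
\end{proof}

To pass from algebras to spaces we use Sullivan's theory (see \cite{FHT}).

\begin{prop}\label{rational}
Let $X_1,\dots,X_r$ be simply connected finite complexes with the same Betti numbers. There is a Sunada system whose members $B_i$ have finite perfect fundamental groups and admit rational homology equivalences $X_i\to B_i^+$.
\end{prop}

\begin{proof}
Repeating some of the spaces, we may index them by $\{1,2\}^s$. Truncating a minimal model gives a finite dimensional model $\Q\oplus U_\vep$ of $X_\vep$, with $U_\vep$ in degrees at least $2$. As a complex, $U_\vep=\mathcal H\oplus N_\vep$, where $N_\vep$ is acyclic and $\mathcal H$ has zero differential. By hypothesis, $\mathcal H$ may be taken independent of $\vep$. Put $U=\mathcal H\oplus\bigoplus_\vep N_\vep$. Let $\mu_\vep$ be the product of $U_\vep$, extended by zero on the summands $N_{\vep'}$ with $\vep'\ne\vep$. Then $\Q\oplus(U,\mu_\vep)$ is still a model of $X_\vep$. Let $\cA$ be given by Proposition \ref{algebra}.

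Since $\Q[G]$ is semisimple, the minimal model of $\cA$ can be constructed equivariantly. Let $Y_\Q$ be the product of its spatial realization with $EG$. This is a countable free $G$-complex, simply connected and rational. Passing to invariants preserves quasi-isomorphisms, so $\cA^{H_\vep}$ is a model of $Y_\Q/H_\vep$. The fundamental group $H_\vep$ is perfect, and we obtain a map
$$(Y_\Q/H_\vep)^+\longrightarrow (X_\vep)_\Q\times BH_\vep^+$$
which is an isomorphism on rational homology. It is also one on mod $p$ homology for every $p$, since $Y_\Q$ and $(X_\vep)_\Q$ are mod $p$ acyclic. Hence it is a homotopy equivalence. In particular there is a rational homology equivalence $X_\vep\to(Y_\Q/H_\vep)^+$.

It remains to achieve finite type. Exhaust $Y_\Q$ by finite $G$-subcomplexes $L_t$. We construct simply connected free $G$-complexes $Y_1\subset Y_2\subset\cdots$ of finite type, with $L_t\subset Y_t$, and compatible equivariant rational homology equivalences $Y_t\to Y_\Q$ extending the inclusions of the $L_t$. To get $Y_t$, start from $Y_{t-1}\cup_{L_{t-1}}L_t$. Attach finitely many free orbits of cells, mapping to $Y_\Q$, to make it simply connected. Then kill the relative rational homology, degree by degree. By the rational relative Hurewicz theorem this takes finitely many free orbits of cells in each dimension.

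The union $Y_\infty$ contains $Y_\Q$ as an equivariant retract, and the inclusion is a rational homology equivalence. So we have rational homology equivalences $X_\vep\to(Y_\infty/H_\vep)^+$. All the spaces $Y_t/H_\vep$ have fundamental group $H_\vep$, and their plus constructions can be formed with the same cells. Thus $(Y_\infty/H_\vep)^+=\bigcup_t(Y_t/H_\vep)^+$. By compactness, the images of the $X_\vep$ lie in a common stage $t$, and we take $Y=Y_t$.
\end{proof}

\section{Isospectral manifolds with prescribed homology.}

In this section we correct the torsion left by Proposition \ref{rational} and then pass to manifolds. Call an $r$-tuple $(Z_1,\dots,Z_r)$ of simply connected spaces of finite type {\em realizable} if, for every $m$, there is a Sunada system with homologically $m$-connected maps $B_i\to Z_i$.

\begin{lema}\label{move}
Let $(Z_i)$ be realizable, let $p$ be a prime and let $j\ge2$.

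{\rm (i)} Let $\kappa_i\in H^j(Z_i;\Z/p)$, all nonzero if $j=2$, and let $Z_i'$ be the homotopy fibre of $\kappa_i:Z_i\to K(\Z/p,j)$. Then $(Z_i')$ is realizable.

{\rm (ii)} The tuple remains realizable if any one of its entries is multiplied by $K(\Z/p,j)\times K(\Z/p,j+1)$.
\end{lema}

\begin{proof}
(i) The $Z_i'$ are simply connected and of finite type. Choose a system with homologically $m$-connected maps $B_i\to Z_i$. By Theorem \ref{descent} we may assume that the pullbacks of the $\kappa_i$ to the $B_i$ come from one class $\kappa\in H^j(B;\Z/p)$. Let $B'\to B$ be the principal fibration with fibre $K(\Z/p,j-1)$ classified by $\kappa$. The fibre is connected and of finite type, so pulling back $Y\to B$ gives a Sunada system with base $B'$. Its member $B_i'$ is the pullback of $Z_i'\to Z_i$ to $B_i$. Since $Z_i$ is simply connected, the relative Serre spectral sequence shows that $B_i'\to Z_i'$ is homologically $m$-connected.

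(ii) Apply (i) to the zero classes in degree $j+2$. This multiplies every entry by $K(\Z/p,j+1)$. Apply (i) again in degree $j+1$, with the zero class on the chosen entry and the fundamental class of the new factor on all the others.
\end{proof}

\begin{prop}\label{integral}
Let $X_1,\dots,X_r$ be simply connected finite complexes with the same Betti numbers. For every $m\ge2$ there is a Sunada system with homologically $m$-connected maps $B_i\to X_i$.
\end{prop}

\begin{proof}
By Proposition \ref{rational}, there are a realizable tuple $(Z_i)$ and rational homology equivalences $u_i:X_i\to Z_i$. All the groups $\pi_j(u_i)$ are then finite abelian. Suppose that they vanish in degrees less than $j$, where $j\ge2$. We will change the $Z_i$ so that they vanish in degree $j$ as well.

Multiplying one $Z_i$ as in Lemma \ref{move}(ii) multiplies the order of $\pi_j(u_i)$ by $p$. It changes neither the lower groups nor the other entries. We may therefore assume that the groups $\pi_j(u_1),\dots,\pi_j(u_r)$ have the same order.

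Let $p$ be a prime dividing this order. By the Hurewicz theorem,
$$H^j(u_i;\Z/p)=\Hom(\pi_j(u_i),\Z/p).$$
For each $i$ choose a nonzero element of this group, and let $\kappa_i$ be its image in $H^j(Z_i;\Z/p)$. If $j=2$ then $\kappa_i\ne0$, since $H^1(X_i;\Z/p)=0$. By Lemma \ref{move}(i) the fibres $Z_i'$ form a realizable tuple. The relative class determines a lift $u_i':X_i\to Z_i'$, which is again a rational homology equivalence. By the homotopy sequence of $X_i\to Z_i'\to Z_i$, the lower groups of $u_i'$ vanish and there is an exact sequence
$$0\to\pi_j(u_i')\to\pi_j(u_i)\to\Z/p\to0.$$
So the common order has been divided by $p$. After finitely many steps it is $1$.

In this way we make the $u_i$ $(m+1)$-connected. Take a system with homologically $(m+1)$-connected maps $B_i\to Z_i$, and replace $B$ by its $(m+1)$-skeleton. The maps then lift, up to homotopy, to maps $B_i\to X_i$, and these are isomorphisms on homology through degree $m$.
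\end{proof}

We come to the main result.

\begin{teo}\label{main}
Let $k\ge2$ and $n\ge2k+2$. Let $X_1,\dots,X_r$ be simply connected finite complexes such that
$$b_j(X_1)=\dots=b_j(X_r)\qquad\text{for } j\le k,$$
and let $\xi_i$ be a real vector bundle over $X_i$ whose Pontryagin classes have finite order. Then there are a closed connected smooth $n$-manifold $M$, connected finite coverings $M_1,\dots,M_r$ of $M$, and maps $f_i:M_i\to X_i$ with the following properties.

{\rm (i)} For every Riemannian metric on $M$, the $M_i$ are pairwise strongly isospectral.

{\rm (ii)} The map $f_i$ is an isomorphism on $H_j(\,\cdot\,;\Z)$ for $j\le k$, and is onto for $j=k+1$.

{\rm (iii)} The bundle $TM_i$ is stably isomorphic to $f_i^*\xi_i$.
\end{teo}

\begin{proof}
By adding wedge summands which are spheres of dimension greater than $k$, and collapsing them at the end, we may assume that all Betti numbers of the $X_i$ agree. Proposition \ref{integral} gives a Sunada system with homologically $(k+1)$-connected maps $B_i\to X_i$.

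The $\xi_i$ are orientable. Let $P$ be the Postnikov section of $\BSO$ that retains the homotopy groups through degree $k+1$. Choose an integer $a>0$ that annihilates all the Pontryagin classes of all the $\xi_i$. The map
$$(a\,p_1,a\,p_2,\dots):P\longrightarrow\prod_{4\le 4j\le k+1}K(\Z,4j)$$
is a rational equivalence, so its homotopy fibre $Z$ is $\pi$-finite. It is also simply connected. The classifying maps $X_i\to P$ lift to $Z$. Applying Theorem \ref{descent} to the composites $B_i\to X_i\to Z$, we may assume that they are all pulled back from one map $B\to Z$.

Let $L$ be the $(k+1)$-skeleton of $B$, and $L_i$ its preimage in $B_i$. For complexes of dimension at most $k+1$, homotopy classes of maps to $\BSO$ and to $P$ coincide. So $L\to Z\to P$ defines a stable bundle $\eta$ on $L$ whose pullback to $L_i$ is isomorphic to the pullback of $\xi_i$.

As in Section 1, let $M$ be a closed $n$-manifold with a $(k+1)$-connected map to $L$ that pulls $\eta$ back to its stable tangent bundle. Let $M_i$ be the pullback of $L_i\to L$. These are the quotients of a connected $G$-covering of $M$ by the almost conjugate subgroups $H_i$, so (i) is Sunada's theorem. The composites
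$$f_i:M_i\to L_i\to B_i\to X_i$$
are homologically $(k+1)$-connected and satisfy (iii).
\end{proof}

\begin{rem}\label{converse}
By Hodge theory, the condition on the Betti numbers is necessary as soon as the $M_i$ are isospectral on $p$-forms for $p\le k$. This gives the equivalence stated in the abstract. By (ii), $f_i^*$ is an isomorphism on cohomology through degree $k$ with any constant coefficients, and it respects products and cohomology operations. Moreover $\pi_1M_i$ is perfect, and the induced map $M_i^+\to X_i$ is $(k+1)$-connected.
\end{rem}

\begin{rem}\label{sharp}
The bound $n\ge2k+2$ is optimal for every $k\ge2$. Take $X_1$ a point and $X_2=S^k\cup_3e^{k+1}$, so that $H_k(X_2)=\Z/3$. Manifolds satisfying (ii) are orientable, since $H_1=0$. If $n\le2k$, there is no such $M_2$, because the torsion subgroups of $H_k$ and $H_{n-k-1}$ are isomorphic.

If $n=2k+1$, Poincar\'e duality shows that $M_1$ is an integral homology sphere, and that $M_2$ is a rational homology sphere whose only torsion is $H_k=\Z/3$. For a rational homology sphere, the Cheeger--M\"uller theorem (\cite{Ch}, \cite{Mu}; see also \cite{BP1}) expresses $\prod_{0<j<n}|H_j|^{(-1)^j}$ in terms of the volume and the spectra on forms. So $M_1$ and $M_2$ cannot be isospectral on $p$-forms for all $p$.
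\end{rem}

\begin{rem}
The hypothesis on the $\xi_i$ cannot simply be omitted from Theorem \ref{main}. A rational Pontryagin class vanishes on one finite covering of $M$ if and only if it vanishes on all of them. We do not determine which families with nonzero rational Pontryagin classes can occur.
\end{rem}

\section{Spin structures and characteristic classes.}

In this last section we draw some consequences of Theorem \ref{main}. The first one shows that the phenomenon found in \cite{MP} for $w_2$ occurs simultaneously for all Stiefel--Whitney polynomials of oriented bundles.

\begin{coro}
Let $k\ge2$ and $n\ge2k+2$. There are strongly isospectral closed oriented $n$-manifolds $M,M'$, with isomorphic integral cohomology rings through degree $k$, such that $M$ is stably parallelizable, while no nonzero homogeneous polynomial of degree at most $k$ in $w_2,w_3,\dots$ vanishes on $M'$.
\end{coro}

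\begin{proof}
Over $(\mathbb RP^k)^k$, let $\xi$ be the sum of the $k$ tautological line bundles and of their tensor product. This bundle is orientable and has finite structure group, so its Pontryagin classes have finite order. The mod $2$ cohomology of $\BSO(k+1)$ injects into that of its diagonal subgroup. Hence no polynomial as in the statement vanishes on $\xi$. Attach $2$-cells to obtain a simply connected finite complex $X$. The bundle extends to $X$ and keeps these properties. Now apply Theorem \ref{main} with $X_1=X_2=X$, $\xi_1$ trivial and $\xi_2=\xi$.
\end{proof}

\begin{coro}
Let $X_1,\dots,X_r$ be simply connected finite complexes with finite reduced homology, let $\xi_i$ be any real vector bundles over them, and let $k\ge2$, $n\ge2k+2$. There are closed $n$-manifolds $M_i$ satisfying {\rm (ii)} and {\rm (iii)} of Theorem \ref{main}, all strongly isospectral to one stably parallelizable manifold $M_0$ with $H_j(M_0)=0$ for $1\le j\le k$.
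\end{coro}

\begin{proof}
Both hypotheses of Theorem \ref{main} are automatic, and we may add a point to the list of complexes.
\end{proof}

\begin{ejem}
Table 1 lists some strongly isospectral pairs $M_1,M_2$ given by Theorem \ref{main}. In the first row, $\xi_2$ extends the nontrivial stable bundle on $S^2$. Then $w_2(M_2)\ne0$ and $H^2(M_2;\Z)=0$, so $w_2(M_2)$ has no integral lift. In the second row, $q\ge2$ and $\xi_2$ is pulled back from a generator of $\pi_4\BSO$ by the collapse onto $S^4$. Then $\frac12p_1(\xi_2)$ generates $H^4(X_2;\Z)=\Z/q$, and this group injects into $H^4(M_2;\Z)$ by (ii). All other bundles are trivial, so the corresponding manifolds are stably parallelizable.

\medskip
\begin{center}
{\sc Table 1.} Some strongly isospectral pairs.

\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|l|}
\hline
$X_1$ & $X_2$ & $k$ & $n$ & property of $M_2$ not shared by $M_1$\\ \hline
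point & $S^2\cup_2e^3$ & $2$ & $\ge6$ & no spin or spin$^c$ structure\\ \hline
point & $S^3\cup_qe^4$ & $3$ & $\ge8$ & spin, with $\frac12p_1$ of order $q$\\ \hline
$S^2\vee S^4$ & $\mathbb CP^2$ & $4$ & $\ge10$ & a square generates $H^4(\,\cdot\,;\Z)$\\ \hline
$S^3\vee S^5$ & $\Sigma\mathbb CP^2$ & $5$ & $\ge12$ & $Sq^2\ne0$ on $H^3(\,\cdot\,;\Z/2)$\\ \hline
\end{tabular}
\end{center}
\end{ejem}

\end{document}
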